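\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\poly}{\operatorname{poly}}

\title{Ground states of Khovanov Laplacians:\\ $\PSPACE$-hard for the unknot, efficient for alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum algorithm for Khovanov homology of Schmidhuber, Reilly, Zanardi, Lloyd and Lauda rests on two hypotheses: the Hodge Laplacian of the diagram has a large spectral gap, and it can be cooled efficiently. Its authors conjectured that cooling is efficient for every diagram of the unknot.

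We show that the ground state of an unknot diagram can encode the result of any polynomial-space computation. States with inverse-polynomial overlap with it can be prepared efficiently if and only if $\BQP=\PSPACE$. Unconditionally, even the exact Gibbs state at inverse-polynomial temperature can have negligible overlap with the kernel.

For alternating links we establish both hypotheses, after passing to the reduced odd Khovanov complex and changing the inner product. A sum-of-squares identity gives a spectral gap of at least one in every bidegree of every connected alternating diagram. A polynomial-size quantum circuit maps the spanning trees of the Tait graph to an orthonormal basis of ground states.
\end{abstract}

\section{Introduction}

Knot invariants are among the few known sources of exponential quantum speedups. A quantum computer can additively approximate the Jones polynomial at roots of unity \cite{AJL}. One would like a similar algorithm for Khovanov homology \cite{Kh}, which refines the Jones polynomial and detects the unknot \cite{KM}.

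\paragraph{The Laplacian approach.}
Schmidhuber, Reilly, Zanardi, Lloyd and Lauda \cite{SRZLL} proposed such an algorithm, building on quantum topological data analysis \cite{LGZ}. They regard the Hodge Laplacian of the Khovanov complex as a Hamiltonian, cool it, project onto its kernel, and estimate the dimension of the kernel. The running time is polynomial in the crossing number, the Betti number, the inverse spectral gap and the cooling time. They support a polynomial gap with numerics and with bounds in homological degree zero. They leave the efficiency of cooling as a key open question.

\paragraph{Cooling the unknot.}
The first test case is the unknot, whose homology is as simple as possible. It is conjectured in \cite[Section 1.1]{SRZLL} that the Laplacian of every unknot diagram can be cooled efficiently until it has inverse-polynomial overlap with its kernel. This was proposed as a route to a quantum algorithm for recognizing the unknot.

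\paragraph{Alternating links.}
At the other end are links whose Betti numbers are $\#\mathsf P$-hard to compute, where cooling was expected to fail. Alternating links form such a class, because their Jones polynomials are $\#\mathsf P$-hard \cite{JVW}.

\subsection{Results}

We find that the difficulty of preparing ground states can run opposite to the difficulty of counting them.

\paragraph{Complexity-theoretic hardness for the unknot.}
Given a polynomial-space computation, we construct in polynomial time a diagram of the unknot with the following property. Measuring its ground state in bidegree $(0,-1)$ reveals the output of the computation, except with exponentially small probability (Theorem~\ref{thm:encode}). We deduce that inverse-polynomial overlap with this state is efficiently achievable if and only if $\BQP=\PSPACE$ (Theorem~\ref{thm:hard}). This concerns exactly the Laplacian of \cite{SRZLL}, and it applies to every method of state preparation. In the reduced theory, the hardness holds for the whole kernel and for every fixed link type.

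\paragraph{Failure of thermal states.}
There are $N$-crossing unknot diagrams with gap $2^{-\Omega(N)}$. There are also $N$-crossing unknot diagrams whose Gibbs states put weight $2^{-\Omega(\sqrt N)}$ on the kernel at all inverse temperatures up to $2^{c\sqrt N}$, for a constant $c>0$ (Theorem~\ref{thm:gibbs}). Thus the conjecture fails unconditionally at inverse-polynomial temperatures.

\paragraph{A constant gap for alternating links.}
The reduced Khovanov homology of a nonsplit alternating link can be computed from its reduced odd complex \cite{ORS}. We give that complex an inner product coming from the cut and cycle spaces of the Tait graph. The resulting Laplacian has gap at least $1$ in every bidegree (Theorem~\ref{thm:gap}). Its kernel is the solution space of explicit linear equations, and it splits into pieces whose dimensions are the coefficients of the Tutte polynomial.

\paragraph{A quantum algorithm for the ground states.}
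For this Laplacian, a polynomial-size circuit maps spanning trees to an orthonormal basis of the kernel and respects the grading (Theorem~\ref{thm:circuit}). In particular, the zero-temperature state can be prepared in polynomial time with no assumptions. We do not claim a quantum speedup for the Betti numbers of alternating links. Their gap in the inner product of \cite{SRZLL} remains open.

\subsection{Related work}

Khovanov Laplacians were also studied by Jones and Wei \cite{JW}, and classical algorithms for closed braids by Kelom\"aki and Sch\"utz \cite{KS}. For clique complexes, deciding whether a homology group vanishes is $\mathsf{QMA}_1$-hard \cite{CK} and in fact $\PSPACE$-complete \cite{Ru}. Preparing harmonic states of clique complexes is hard under a planted clique assumption \cite{SSW}. In our examples the homology and a cycle generating it are known in advance. Vertex weights were used in hardness proofs by King and Kohler \cite{KK}, and Hayakawa \cite{Ha} passes from weighted to unweighted graphs. Here the weights must be simulated without changing the knot type. We also use the description of extreme Khovanov homology in \cite{GMS}, the constraint logic of Hearn and Demaine \cite{HD,HDbook}, and a list-pruning idea of Cai and Hemachandra \cite{CH}.

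Thinness of the homology of alternating links is due to Lee \cite{Lee}, and to Ozsv\'ath, Rasmussen and Szab\'o in the odd theory \cite{ORS}. Our gap theorem is a quantitative form of it. Descriptions of the odd complex by graphs and vector arrangements go back to Bloom \cite{Bl} and to Dancso and Licata \cite{DL}, who also categorify the Tutte polynomial. Our identity is in the spirit of Garland's method \cite{Ga} and of the matroid Laplacians in \cite{KRS,De}. The circuit follows the recursion behind the spanning tree models \cite{Th,ChK,We}.

\section{Background on Khovanov Laplacians}

\subsection{Laplacians and ground states}

All complexes are finite-dimensional real inner product spaces, and quantum states lie in their complexifications. The Laplacian of a differential $d$ is $\Delta=dd^\dagger+d^\dagger d$, and its \emph{gap} is its least nonzero eigenvalue. Each homology class contains one element of $\ker\Delta$. It is the shortest cycle in the class and is orthogonal to all boundaries. On a tensor product of complexes, the Laplacians of the factors add.

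The Khovanov complex of a diagram $D$ has a basis of enhanced states. Such a state chooses a smoothing $0$ or $1$ at each crossing and a label $1$ or $X$ on each resulting circle. The \emph{Khovanov Laplacian} of \cite{SRZLL} makes this basis orthonormal. The \emph{reduced} Laplacian is that of the subcomplex in which the circle through a marked point has label $X$.

The homology of the unknot has one generator in each of the bidegrees $(0,\pm1)$. For an unknot diagram $D$, let $g_D$ be a unit vector spanning the kernel in bidegree $(0,-1)$. Taking mirror images gives the corresponding results for $(0,1)$.

\subsection{Chord diagrams}

A \emph{chord diagram} $\Gamma$ is a circle in the sphere together with disjoint chords, each drawn on one of its two sides. Two chords are \emph{linked} if their endpoints alternate, so linked chords lie on opposite sides. A set of chords is \emph{independent} if no two are linked. Replacing each chord by the crossing whose $0$-smoothing restores the circle gives a link diagram $D(\Gamma)$.

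In the exterior algebra generated by the chords, let $C(\Gamma)$ be the span of the monomials given by independent sets. These monomials are declared orthonormal. Let $\partial$ be the antiderivation with $\partial v=1$ for each chord $v$.

\begin{proposition}[{\cite[Section 4]{GMS}}]\label{prop:gms}
In its lowest quantum degree, the Khovanov complex of $D(\Gamma)$ is $(C(\Gamma),\partial^\dagger)$, up to a shift. An independent set $I$ corresponds to the enhanced state with $1$-smoothings exactly at $I$ and all circles labelled $X$.
\end{proposition}

Call $\Gamma$ \emph{sharp} if $D(\Gamma)$ represents the unknot and $C(\Gamma)$ has nonzero homology. The lowest quantum degree must then be $-1$. So the homology of $C(\Gamma)$ is one-dimensional, and its harmonic chain is $g_{D(\Gamma)}$. Placing sharp diagrams side by side on one circle gives a sharp diagram. This operation takes the connected sum of the knot diagrams and the tensor product of the ground states.

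We also need weighted norms. Given positive \emph{costs} $r_v$ on the chords, put
\[
 \|z\|_r^2=\sum_I z_I^2\prod_{v\in I}r_v .
\]
If $\Gamma$ is sharp, let $z$ be the shortest cycle in a nonzero class for this norm. Let $P_{\Gamma,r}$ be the probability distribution on independent sets proportional to $z_I^2\prod_{v\in I}r_v$. Multiplying all costs by a constant does not change it. When all costs equal $1$, it describes a measurement of the smoothings in $g_{D(\Gamma)}$.

\section{Weights and spectral gaps for the unknot}

In this section we add chords to a diagram without changing its knot type, and we use them to simulate exponentially large costs.

\subsection{Tails}

To \emph{attach a leaf} to a chord $v$, draw a very short chord on the opposite side around one endpoint of $v$. The new chord is linked only with $v$. To \emph{attach a tail} $(c,a)$ to $v$, attach a leaf $c$ to $v$ and then a leaf $a$ to $c$.

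\begin{lemma}\label{lem:tail}
Let $\Gamma'$ be obtained from $\Gamma$ by adding any chord $v$ together with a tail $(c,a)$. Then $D(\Gamma')$ and $D(\Gamma)$ represent the same link, and $z\mapsto z\wedge(a-c)$ induces an isomorphism from the homology of $C(\Gamma)$ to that of $C(\Gamma')$.
\end{lemma}

\begin{proof}
Form the Tait graph by shading the side of the circle that contains $c$. Chords on opposite sides give edges of opposite signs. The small region cut off by $c$ is a vertex with exactly three edges, $c$, $a$ and $v$. The edges $c$ and $a$ bound a bigon and have opposite signs, so a second Reidemeister move deletes them. Then $v$ is a pendant edge, and a first Reidemeister move removes it.

An independent set containing $v$ omits $c$, so $a$ can be freely added to it or removed from it. Hence $C(\Gamma')/C(\Gamma'-v)$ is acyclic. Finally $C(\Gamma'-v)=C(\Gamma)\otimes\langle1,a,c\rangle$, and the homology of the second factor is spanned by $a-c$.
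\end{proof}

In particular, three chords linked in a path form a sharp diagram.

\subsection{Simulating costs}

A \emph{ballast} on a chord $v$ consists of a leaf $b$ attached to $v$ and a tail $(c,a)$ attached to $b$. By Lemma~\ref{lem:tail}, adding a ballast preserves sharpness. We show that each ballast multiplies the effective cost of $v$ by $4/3$.

\begin{lemma}\label{lem:ballast}
Let $\Gamma$ be sharp with $n$ chords, and let $r_v=(4/3)^{m_v}$ for even integers $m_v\ge M\ge2$. Form $\widehat\Gamma$ by putting $m_v$ ballasts on each chord $v$. There are chain maps, shifting degree by $\pm\sum_vm_v$,
\[
 \sigma:(C(\Gamma),\|\cdot\|_r)\to C(\widehat\Gamma),\qquad
 \pi:C(\widehat\Gamma)\to(C(\Gamma),\|\cdot\|_r),
\]
with $\pi\sigma=1$ and $\|\sigma\|^2,\|\pi\|^2\le e^{4n/M}$. If $M\ge n$ and $I$ is drawn from $P_{\widehat\Gamma,1}$, then the law of $I\cap\Gamma$ is within total variation distance $O(\sqrt{n/M})$ of $P_{\Gamma,r}$.
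\end{lemma}

\begin{proof}
First consider a single chord $v$ with $m$ ballasts. When $v$ is absent, each ballast contributes the complex $F=\langle1,a,b,c,a\wedge b\rangle$. When $v$ is present, it contributes the subcomplex $B=\langle1,a,c\rangle$. Both have gap $2$, and their unit harmonic chains are
\[
 \phi=\frac{a+b-2c}{\sqrt6},\qquad
 \psi=\frac{a-c}{\sqrt2}=\frac{\sqrt3}{2}\,\phi+\frac12\cdot\frac{a-b}{\sqrt2}.
\]
The chain $a-b$ has eigenvalue $2$ in $F$. Put $\Phi=\phi^{\otimes m}$, $\Psi=\psi^{\otimes m}$ and $t=(3/4)^{m/2}$.

In $F^{\otimes m}$ the cycle $\Psi$ has harmonic part $t\Phi$. Its weight on the eigenvalue $2k$ is the probability that a binomial variable $Y$ with parameters $(m,1/4)$ equals $k$. Hence $\Psi-t\Phi=\partial y$, where
\[
 \|y\|^2=\sum_{k\ge1}\frac{\Pr[Y=k]}{2k}\le\mathbb E\,\frac1{Y+1}\le\frac4m .
\]
The orthogonal projection $\Phi_B$ of $\Phi$ to $B^{\otimes m}$ is a cocycle there, with squared norm $(5/6)^m$ and harmonic part $t\Psi$. Hence $\Phi_B-t\Psi=\partial^\dagger y'$ in $B^{\otimes m}$, where $\|y'\|^2\le(5/6)^m\le4/m$. The degrees of $y$ and $y'$ are $m+1$ and $m-1$.

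The weighted complex of $v$ has orthonormal basis $1$ and $\bar v=tv$, with $\partial\bar v=t$. The complex with ballasts is $F^{\otimes m}\oplus(v\wedge B^{\otimes m})$. Define
\begin{gather*}
 \sigma_v(1)=\Phi,\qquad \sigma_v(\bar v)=v\wedge\Psi-y,\\
 \pi_v(x+v\wedge x')=\bigl(\langle\Phi,x\rangle+\langle y',x'\rangle\bigr)\,1+\langle\Psi,x'\rangle\,\bar v .
\end{gather*}
The equations for $y$ and $y'$ say that these are chain maps. Comparing degrees gives $\pi_v\sigma_v=1$ and shows that both squared norms are at most $1+4/m$.

Now take tensor products over all $v$. The maps have even degree, so no signs arise. Neither map introduces a factor $v$ that was absent. The products therefore restrict to maps $\sigma,\pi$ between $C(\Gamma)$ and $C(\widehat\Gamma)$, with squared norms at most $\kappa=e^{4n/M}$.

Let $g$ be the unit harmonic chain for $\|\cdot\|_r$, and let $\hat g$ be the harmonic part of $\sigma g$. Since $\pi\hat g$ is homologous to $g$, we have $1\le\|\pi\hat g\|_r^2\le\kappa\|\hat g\|^2$. Thus
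\[
 \|\sigma g-\hat g\|^2=\|\sigma g\|^2-\|\hat g\|^2\le\kappa-\kappa^{-1}.
\]
Let $\sigma_0$ be the isometry obtained from $\sigma$ by omitting every $y$. Each term of $\sigma g-\sigma_0g$ has degree $m_v+1$ in the ballasts of some $v$, so it is orthogonal to $\sigma_0g$. This gives $\|\sigma g-\sigma_0g\|^2\le\kappa-1$. Hence $\hat g$ is within $O(\sqrt{n/M})$ of the unit vector $\sigma_0g$. Measuring the chords of $\Gamma$ in $\sigma_0g$ gives exactly $P_{\Gamma,r}$.
\end{proof}

This comparison of ground states uses no lower bound on the gap, which matters because the gap can be very small.

\subsection{Small gaps and thermal states}

\begin{theorem}\label{thm:gibbs}
For every even $m\ge2$ there is an unknot diagram with $9m+3$ crossings whose Khovanov Laplacian has a nonzero eigenvalue $O((3/4)^m)$ in bidegree $(0,-1)$. For the connected sum of $m$ copies, the Gibbs state at any inverse temperature $\beta\le(4/3)^m/m$ has weight $O(2^{-m})$ on the kernel. This holds both in bidegree $(0,-1)$ and on the whole complex.
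\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:ballast} to a path of three chords with ends $u,w$, putting $m$ ballasts on each chord. Let $t=(3/4)^{m/2}$. The chain $x=\sigma(\bar w-\bar u)$ is a boundary of norm $O(1)$, in the degree of the ground state. If $\partial y=x$ with $y$ homogeneous, then $\pi y=t^{-1}\bar u\wedge\bar w$, so $\|y\|=\Omega(1/t)$. Therefore $\partial\partial^\dagger$ has a nonzero eigenvalue $O(t^2)$ in this degree.

In the connected sum, place either this eigenvector or the ground state in each factor. This gives $2^m$ orthogonal eigenvectors in bidegree $(0,-1)$ with eigenvalues $O(mt^2)$. The partition function is thus $\Omega(2^m)$, while the kernel contributes at most $2$.
\end{proof}

\section{The computational complexity of cooling the unknot}

We first show that a reconfiguration problem for chords is $\PSPACE$-hard. We then use tails to turn an instance into an unknot, and costs to make its answer visible in the ground state.

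\subsection{Preliminaries}

A \emph{constraint graph} is a plane graph whose vertices have degree three and are labelled AND or OR. Edges are light or heavy. An AND vertex meets one heavy and two light edges, and an OR vertex meets three heavy edges. An orientation is \emph{legal} if at every vertex a heavy edge or two light edges point inward. A move reverses one edge and must preserve legality.

\begin{theorem}[{Hearn and Demaine \cite{HD}, \cite[Chapter 5]{HDbook}}]\label{thm:ncl}
Given a legally oriented constraint graph and a target edge, it is $\PSPACE$-complete to decide whether some sequence of moves reverses the target. This remains true if each OR vertex comes with two \emph{protected} edges that never both point inward in a reachable orientation.
\end{theorem}

Loops and parallel edges are allowed. Reversing a loop has no effect on legality, so we may assume that loops are never reversed. At an OR vertex with a loop, we take the two ends of the loop as the protected pair.

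\subsection{Reconfiguring chords}

A \emph{fan} is a set of chords on one side of the circle, called its \emph{arms}. Each arm has one endpoint in a very short arc, the \emph{hinge}, which contains no other endpoints. Consider a chord diagram partitioned into fans. An \emph{assignment} is an independent set consisting of one arm from each fan. A \emph{move} passes from one assignment to another by changing the arm of one fan.

\begin{proposition}\label{prop:fans}
Given a system of fans, an assignment $s$ and an arm $f\notin s$, it is $\PSPACE$-hard to decide whether some assignment reachable from $s$ contains $f$.
\end{proposition}

\begin{proof}
We reduce from Theorem~\ref{thm:ncl}. Choose one corner at each vertex: between the light edges at an AND vertex, and next to the unprotected edge at an OR vertex. In a polygonal drawing of the graph, join points of these corners by a simple closed polygon in general position, and push it to touch each vertex from its chosen corner. This curve is our circle. It cuts the edges into polynomially many \emph{segments}, each lying on one side. At a vertex all three segments leave on the same side. The middle one is heavy at an AND vertex and protected at an OR vertex.

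\emph{Cells.} Replace each end of each segment by a short interval of the circle, called a \emph{cell}. The two cells of a segment are \emph{partners}. Give every cell coordinates $0,\dots,13$, increasing in the same direction around the circle, and place four fans in it as follows.
\[
\begin{array}{c|c|c|c|c}
\text{fan}&\text{side, relative to the segment}&\text{hinge}&\text{far end of }J_k^+&\text{far end of }J_k^-\\\hline
J_1&\text{opposite}&3&0&5\\
J_2&\text{same}&6&4&9\\
J_3&\text{opposite}&10&8&12\\
J_4&\text{same}&13&11&2
\end{array}
\]
The fan $J_4$ has a third arm $J_4^*$, its \emph{probe}, which follows the segment to the point $1$ of the partner cell. Chords on the same side do not cross. In particular, the two probes of a segment do not cross, because the two cells have the same direction. Among the arms $J_k^\pm$ the linked pairs are exactly
\begin{equation}\label{eq:cell}
 \{J_1^-,J_2^+\},\quad\{J_2^-,J_3^+\},\quad\{J_3^-,J_4^+\},\quad\{J_4^-,J_1^+\}.
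\end{equation}
A probe is linked with the arm $J_1^+$ of the partner and with no other arm $J_k^\pm$. Probes of different segments may be linked with one another.

Call a cell \emph{full} if the assignment uses its arm $J_1^+$. A \emph{support} of a cell is an arm that ends at its point $7$, starts outside the cell, and lies on the side opposite the segment. Among the arms $J_k^\pm$ it is linked exactly with $J_2^-$ and $J_4^-$ of that cell. By \eqref{eq:cell}, using a support forces the cell to be full.

\emph{Junctions.} We add the following fans between neighbouring cells.
\begin{itemize}
\item At an AND vertex, put a fan between the heavy cell and each light cell. Its two arms support those two cells.
\item At an OR vertex, put a fan between the middle cell and the unprotected cell. Its three arms support the three cells. One of them passes over the middle cell.
\item Where the circle crosses an edge, two cells meet. Between them put one fan for each cell, with a support of that cell and a short \emph{idle} arm. These fans lie on opposite sides, and we link their idle arms.
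\end{itemize}
Again chords on the same side can be drawn disjointly. A support can be linked with a probe only if the probe has an endpoint in the supported cell or in a cell that the support passes over. In every assignment, the full cells at a vertex satisfy its AND or OR condition. Where the circle crosses an edge, at least one of the two cells is full.

A legal orientation gives a \emph{standard} assignment. Orient each segment along its edge. Use the four arms $J_k^+$ in its head cell and the four arms $J_k^-$ in its tail cell. Let each junction fan support a full cell if it can, and let it be idle otherwise. Take $s$ to be standard for the initial orientation. Take $f$ to be the arm $J_1^+$ in the cell at the tail of the target edge.

\emph{Soundness.} By \eqref{eq:cell}, $J_4^+$ forces $J_1^+$, and $J_4^-$ forces $J_1^-$. So $J_1$ can move only while its cell uses the probe, and then the partner is not full. Starting from $s$, partners are therefore never both full. Following the segments of an edge, we see that the cells at its two ends are never both full. Direct each edge towards the end whose cell was most recently full. This orientation is always legal and changes by at most one edge per move. If $f$ is ever used, the target has been reversed.

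\emph{Completeness.} We simulate a legal reversal of a nonloop edge $e$, starting from a standard assignment. Both endpoints of $e$ are satisfied by their other edges. So their junction fans can first be moved to supports of other full cells. These supports can be chosen not to pass over a cell of $e$. Indeed, suppose that $e$ is the middle edge at an OR vertex. It points inward either before or after the reversal, so the other protected edge points outward. The unprotected edge therefore points inward, and we support its cell.

Now treat the segments of $e$ in order, starting from its head. In the full cell of the current segment, switch successively to
\[
 J_4^*,\ J_3^-,\ J_2^-,\ J_1^-,\ J_4^- .
\]
In its partner, switch successively to
\[
 J_4^*,\ J_1^+,\ J_2^+,\ J_3^+,\ J_4^+ .
\]
These are moves, since only one probe is in use at a time and no support in use ends in or passes over either cell. If another segment follows, let the fan of the newly full cell switch to its support. Then let the other fan at that junction become idle, and continue. We end with a standard assignment for the new orientation.
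\end{proof}

\subsection{Hardness results}

\begin{theorem}\label{thm:encode}
Let $\mathsf F$ be a function with polynomially bounded output length that is computable in polynomial space. Given $x$ and $L$, one can construct in time $\poly(|x|,L)$ an unknot diagram $D$ and a classical circuit with the following property. If the smoothings of $g_D$ are measured and the circuit is applied to the outcome, the result is $\mathsf F(x)$ with probability at least $1-2^{-L}$.
\end{theorem}

\begin{proof}
Sharp diagrams placed side by side give independent measurements. So it suffices to treat one output bit by a sharp diagram, and then to increase $L$ for a union bound. Represent this bit by an instance $(s,f)$ of Proposition~\ref{prop:fans}.

\emph{The unknot.} Around the hinge of each fan $J$, draw two nested short chords $\gamma_J,\gamma_J'$ on the side opposite its arms. They are linked exactly with the arms of $J$. Let $U$ be the set of arms not in $s$, and attach a tail $(c_v,a_v)$ to each $v\in U$. Call the result $\Gamma$, and let $n$ be its number of chords.

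Removing $U$ and the tails leaves one path $\gamma_J,s_J,\gamma_J'$ for each fan. The arms of $s$ are pairwise unlinked, so the path of an innermost arm has six consecutive endpoints. By induction, this diagram is a connected sum of three-chord paths, and it is sharp. For an assignment $\alpha$, put $z_\alpha=\bigwedge_J(\alpha_J-\gamma_J)$, using a fixed order of the fans. By Lemma~\ref{lem:tail}, $\Gamma$ is sharp and its homology is generated by
\[
 \zeta=z_s\wedge\bigwedge_{v\in U}(a_v-c_v).
\]

\emph{The costs.} Put $\theta=9/16$ and $T=200n$. For $0\le i\le T$ define costs $r^{(i)}$ as follows. Each $a_v$ costs $\theta^{-T}$. The arm $f$ costs $\theta^i$, and the chord $\gamma_J$ of its fan costs $\theta^T$. All other chords cost $1$. Define
\[
 \nu_i=\theta^{T|U|}\min_{z\text{ homologous to }\zeta}\|z\|_{r^{(i)}}^2,
 \qquad p_i=\Pr_{I\sim P_{\Gamma,r^{(i)}}}[f\in I].
\]
Evaluating the minimizer for $r^{(i)}$ in the two neighbouring norms gives
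\begin{equation}\label{eq:step}
 \nu_{i+1}\le\nu_i\bigl(1-\tfrac7{16}p_i\bigr),\qquad
 \nu_{i-1}\le\nu_i\bigl(1+\tfrac79p_i\bigr).
\end{equation}
The cycle $\zeta$ shows that $\nu_0\le2^n$.

\emph{A lower bound.} Put $A=\bigwedge_{v\in U}a_v$. Let $\omega(z)$ be the sum of the coefficients in $z$ of the monomials $(\bigwedge_J\alpha_J)\wedge A$, over all assignments $\alpha$ reachable from $s$. Then $\omega(\zeta)=1$. We claim that $\omega$ vanishes on boundaries. A chord that can be added to one of these monomials cannot be any $\gamma_J$, $\gamma_J'$ or $c_v$, so it is a second arm of some fan. The boundary of the enlarged monomial has exactly two terms counted by $\omega$. They differ by a move and have opposite signs, which proves the claim.

Every cycle homologous to $\zeta$ thus has $\omega(z)=1$. There are at most $2^n$ assignments, so the Cauchy--Schwarz inequality gives $\nu_0\ge2^{-n}$. If no reachable assignment contains $f$, the same argument gives $\nu_T\ge2^{-n}$. In that case \eqref{eq:step} yields $\frac7{16}\sum_{i<T}p_i\le2n\ln2$, and hence
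\begin{equation}\label{eq:no}
 \frac1T\sum_{i=1}^Tp_i\le0.03 .
\end{equation}

\emph{An upper bound.} If $\alpha$ and $\alpha'$ differ by a move of $J$, then
\[
 z_{\alpha'}-z_\alpha=\pm\,\partial\Bigl(\alpha_J\wedge\alpha'_J\wedge\bigwedge_{J'\ne J}(\alpha_{J'}-\gamma_{J'})\Bigr).
\]
Suppose that a reachable assignment $\alpha$ contains $f$. It is reached in at most $2^n$ moves. So $z_\alpha-z_s=\partial y$ for a chain $y$ that involves no tails and whose coefficients have absolute sum at most $4^n$. The cycle $\zeta+\partial(y\wedge A)$ has coefficients of absolute sum at most $2^n+n4^n\le8^n$. Its terms containing all of $A$ add up to $z_\alpha\wedge A$. Thus each term either omits some $a_v$ or contains one of the two chords that cost $\theta^T$ in $r^{(T)}$. It follows that $\nu_T\le64^n\theta^T$. Now \eqref{eq:step} yields $\frac79\sum_{i=1}^Tp_i\ge T\ln\frac{16}9-7n\ln2$, and hence
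\begin{equation}\label{eq:yes}
 \frac1T\sum_{i=1}^Tp_i\ge0.70 .
\end{equation}

\emph{Removing the costs.} All costs are even powers of $4/3$. After multiplying them by a common factor, the exponents are even integers between $M$ and $M+4T$, where $M$ is a large constant times $n$. Lemma~\ref{lem:ballast} gives unweighted sharp diagrams $\widehat\Gamma_1,\dots,\widehat\Gamma_T$, each with $O(n^2)$ chords. In $\widehat\Gamma_i$ the probability of observing $f$ is within $0.05$ of $p_i$. Place $L$ copies of each side by side, and answer yes if $f$ is observed in more than half of the $LT$ copies. By \eqref{eq:no}, \eqref{eq:yes} and Hoeffding's inequality, the error probability is at most $\exp(-2(0.15)^2LT)\le2^{-L}$.
\end{proof}

A state with small overlap with $g_D$ may give the wrong answer most of the time. The next proof shows that the right answer can still be recovered.

\begin{theorem}\label{thm:hard}
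The following are equivalent.
\begin{enumerate}
\item[(a)] $\BQP=\PSPACE$.
\item[(b)] Some polynomial-time quantum algorithm, given any $N$-crossing unknot diagram $D$, outputs a state $\rho$ with $\langle g_D|\rho|g_D\rangle\ge1/\poly(N)$.
\end{enumerate}
Moreover, fix any link type. If inverse-polynomial overlap with the whole kernel of the reduced Laplacian can be achieved in quantum polynomial time for all of its diagrams, then $\BQP=\PSPACE$.
\end{theorem}

\begin{proof}
Assume (b), and apply Theorem~\ref{thm:encode} with $L=|x|$. Let $\Pi$ project onto the enhanced states that decode to $\mathsf F(x)$. Since $\|(1-\Pi)g_D\|^2\le2^{-L}$,
\[
 \langle g_D|\rho|g_D\rangle\le2\operatorname{Tr}(\Pi\rho)+2^{1-L}.
\]
So for large $|x|$, a measurement of $\rho$ yields $\mathsf F(x)$ with inverse-polynomial probability. Repeating it gives a list of polynomial length that contains $\mathsf F(x)$, except with exponentially small probability.

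We use such lists to evaluate a quantified Boolean formula. The arithmetization of Shamir and Shen \cite{Sha,She} gives polynomials $P_0,\dots,P_\ell$ over a finite field of exponential size, with the following properties. Their number and degrees are polynomial, and each can be evaluated in polynomial space. The constant $P_0$ is the truth value, and $P_\ell$ can be evaluated in polynomial time. Finally, $P_i(u)$ can be computed in polynomial time from $u$ and the restriction of $P_{i+1}$ to a line determined by $u$.

To compute $P_i(u)$, obtain a list of candidates for this restriction. They are univariate polynomials of polynomial degree, so we can find a point at which distinct candidates take distinct values. Evaluate $P_{i+1}$ at that point recursively. This identifies the true restriction and gives $P_i(u)$. There is only one recursive call at each level, so the total time is polynomial. This proves (a).

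For the last assertion, fix a marked diagram $D_0$ of the link and form the connected sum with $D$ at the marked point. Its reduced complex is isometric to the tensor product of the two reduced complexes. By Proposition~\ref{prop:gms}, the lowest quantum degree of $D$ lies in its reduced complex. The reduced homology of the unknot is one-dimensional, so the reduced kernel of $D_0\#D$ is that of $D_0$ tensored with $g_D$. The same argument applies.

Conversely, assume (a). Let $t\chi(t)$ be the characteristic polynomial of the integer matrix $\Delta$ in bidegree $(0,-1)$. Then $|g_D\rangle\langle g_D|=\chi(\Delta)/\chi(0)$. Characteristic polynomials and matrix powers can be computed in space polylogarithmic in the size of the matrix \cite{Be}. So the relative signs of the entries of $g_D$, and the conditional probabilities of its successive bits, can be computed to polynomially many digits in polynomial space. By (a) they can be computed in quantum polynomial time, and controlled rotations then prepare $g_D$ to high accuracy \cite{GR}.
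\end{proof}

\section{A constant spectral gap for alternating links}

We now turn to the positive results. We define a complex for every connected graph, identify it with the reduced odd Khovanov complex when the graph is planar, and write its Laplacian as a sum of squares.

\subsection{The cut and cycle complex}

Let $G=(V,E)$ be a connected graph with $n\ge1$ arbitrarily oriented edges, which we regard as an orthonormal basis of $\R^E$. Let $W$ be the cut space, consisting of gradients of functions on $V$, and let $Z=W^\perp$ be the cycle space. For $S\subseteq E$ define
\[
 W_S=\{w\in W:w|_S=0\},\qquad Z_S=\{z\in Z:z|_{E\setminus S}=0\},\qquad K_S=W_S\oplus Z_S .
\]
Let $p_S$ be the orthogonal projection onto $K_S$, and call an edge $e$ \emph{visible} at $S$ if $p_Se\ne0$. An edge outside $S$ is visible exactly when it joins two components of $(V,S)$. An edge in $S$ is visible exactly when it lies on a cycle in $S$. In either case $K_{S\triangle e}=K_S\cap e^\perp$.

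Let $\iota_e$ be contraction with $e$ on the exterior algebra $\Lambda\R^E$, which carries its usual inner product. It maps $\Lambda K_S$ into $\Lambda K_{S\triangle e}$, and it vanishes on $\Lambda K_S$ if $e$ is not visible. The adjoint of this map is $x\mapsto p_Se\wedge x$. On the orthogonal sum $\cC(G)=\bigoplus_S\Lambda K_S$, define
\[
 (\mu\phi)_S=\sum_{e\in S}\iota_e\phi_{S-e},\qquad
 (\lambda\phi)_S=\sum_{e\notin S}\iota_e\phi_{S+e},\qquad d=\mu+\lambda^\dagger .
\]
On $\Lambda^aW_S\otimes\Lambda^bZ_S$, the operator $\mu$ lowers $a$ by one and $\lambda$ lowers $b$ by one. So $d$ raises $|S|$ by one and lowers $a-b$ by one. We call $a+b$ the \emph{exterior degree}.

\begin{lemma}\label{lem:anti}
We have $\mu^2=\lambda^2=\mu\lambda+\lambda\mu=\mu\lambda^\dagger+\lambda^\dagger\mu=0$. Consequently $d^2=0$, and its Laplacian is
\[
 \Delta=(\mu\mu^\dagger+\mu^\dagger\mu)+(\lambda\lambda^\dagger+\lambda^\dagger\lambda).
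\]
\end{lemma}

\begin{proof}
The first three identities hold because contractions anticommute. For the fourth, take $x\in\Lambda K_S$ and $T=S+e+f$. The vector $p_{S+f}f$ lies in $Z_{S+f}$ and so has zero $e$-coordinate, and likewise with $e,f$ exchanged. The $T$-component of $(\mu\lambda^\dagger+\lambda^\dagger\mu)x$ is therefore
\[
 (p_Tf-p_{S+f}f)\wedge\iota_ex+(p_Te-p_{S+e}e)\wedge\iota_fx .
\]
The first term vanishes if $e$ closes a cycle with $S$, since then $\iota_ex=0$. It also vanishes if $e$ closes no cycle with $S+f$, since then $Z_T=Z_{S+f}$. So both terms vanish unless $e$ and $f$ join the same two distinct components of $(V,S)$.

In that case $p_{S+f}f=p_{S+e}e=0$. Write $Z_T=Z_S\oplus\R z$ with $z$ a unit vector orthogonal to $Z_S$. The sum becomes $z\wedge(z_f\iota_e+z_e\iota_f)x$. Since $z\perp W_S$, the operator $z_e\iota_e+z_f\iota_f$ vanishes on $\Lambda K_S$. Also $z_f=\pm z_e$, because $e$ and $f$ form a cut of $(V,T)$. So the sum is zero.
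\end{proof}

\subsection{Comparison with the odd Khovanov complex}

The reduced odd complex of \cite{ORS} assigns to each resolution the exterior algebra on the span of the differences of its circles. A merge identifies two circles. A split multiplies by the difference of the two new circles. Signs on the edges of the cube make every square anticommute.

\begin{proposition}\label{prop:odd}
Let $D$ be a connected alternating diagram, shaded so that every $1$-smoothing joins shaded regions, and let $G$ be its Tait graph. Then $(\cC(G),d)$ is isomorphic to the reduced odd Khovanov complex of $D$ over $\R$. Up to overall shifts, $\Lambda^aW_S\otimes\Lambda^bZ_S$ has bidegree $(|S|,\,2|S|+2a-2b)$.
\end{proposition}

\begin{proof}
Consider the resolution with $1$-smoothings at $S$. Modulo constants, $W_S$ is the space of functions on its shaded regions. By planar duality, $Z_S$ is the corresponding space for its unshaded regions. Assign to each circle the sum of the values on its two sides. The regions and circles form a tree, so this identifies $K_S$ with the functions on circles modulo constants. The chain group of \cite{ORS} is thus $\Lambda K_S^*$.

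Adding $e$ merges two circles exactly when $e$ is visible at $S$. The merge map is then restriction to $K_{S+e}$. Otherwise a circle splits, and the difference of the new circles is, up to sign, the $e$-coordinate on $K_{S+e}$.

Identify $Z_S^*$ with $Z_S$ by the inner product. Let $\Omega_S$ generate the top exterior power of the lattice $W_S\cap\mathbb Z^E$. For a merge we have $\iota_e\Omega_S=\pm\Omega_{S+e}$, since the $e$-coordinate takes the value $1$ on this lattice. Define an isomorphism $\Lambda K_S^*\to\Lambda K_S$ by
\[
 \eta\wedge\xi\longmapsto(-1)^{b\dim W_S}\,\eta\wedge(\Omega_S\llcorner\xi),
 \qquad\eta\in\Lambda^bZ_S,\quad\xi\in\Lambda W_S^*,
\]
where $\llcorner$ is contraction from the right. It takes merges to $\pm\iota_e$ and splits to $x\mapsto\pm p_{S+e}e\wedge x$, with signs depending only on the edge of the cube.

By Lemma~\ref{lem:anti}, $d$ thus comes from a choice of signs making all squares anticommute. The composite of two consecutive edge maps is nonzero on $1\in\Lambda K_S^*$: two circles created by a split border the same shaded region, so the next step cannot merge them. Hence anticommutation determines the signs up to rescaling the vertices of the cube \cite[Section 2]{ORS}.

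Finally, before shifts the quantum degree is $|S|+\dim K_S-2(\dim W_S-a+b)$. Since $\dim Z_S-\dim W_S=|S|-|V|+1$, this equals $2|S|+2a-2b-|V|+1$.
\end{proof}

For nonsplit alternating links, the reduced odd and even homology groups are isomorphic \cite{ORS}. So $\ker\Delta$ computes the reduced Khovanov homology of $D$.

\subsection{The spectral gap}

\begin{theorem}\label{thm:gap}
For every connected graph $G$ and every $\phi\in\cC(G)$,
\begin{equation}\label{eq:sos}
 \langle\phi,\Delta\phi\rangle=\sum_S\Biggl(\sum_{e\in E}\|\iota_e\phi_S\|^2
 +\Bigl\|\sum_{e\notin S}p_Se\otimes\phi_{S+e}\Bigr\|^2
 +\Bigl\|\sum_{e\in S}p_Se\otimes\phi_{S-e}\Bigr\|^2\Biggr).
\end{equation}
The gap of $\Delta$ is at least $1$. Its kernel $\cH(G)$ lies in exterior degree zero and consists of the functions $\phi:2^E\to\R$ such that, for all $S$, all $w\in W_S$ and all $z\in Z_S$,
\begin{equation}\label{eq:harm}
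 \sum_{e\notin S}w_e\,\phi(S+e)=0,\qquad\sum_{e\in S}z_e\,\phi(S-e)=0 .
\end{equation}
\end{theorem}

\begin{proof}
We use the identity
\[
 \langle u\wedge x,v\wedge y\rangle=\langle u,v\rangle\langle x,y\rangle-\langle\iota_vx,\iota_uy\rangle .
\]
If $e\notin S$ is visible at $S$, then $\phi_{S+e}\in\Lambda K_S$ and $\iota_e\phi_{S+e}=0$. On $\Lambda K_S$, contraction with $p_Sf$ equals $\iota_f$. Since $(\mu^\dagger\phi)_S=\sum_{e\notin S}p_Se\wedge\phi_{S+e}$, we get
\[
 \|\mu^\dagger\phi\|^2=\sum_S\Bigl\|\sum_{e\notin S}p_Se\otimes\phi_{S+e}\Bigr\|^2
 -\sum_S\sum_{e\ne f}\langle\iota_f\phi_{S+e},\iota_e\phi_{S+f}\rangle ,
\]
where $e,f$ run over the edges outside $S$ that are visible at $S$. On the other hand,
\[
 \|\mu\phi\|^2=\sum_S\sum_{e\notin S}\|\iota_e\phi_S\|^2
 +\sum_S\sum_{e\ne f}\langle\iota_f\phi_{S+e},\iota_e\phi_{S+f}\rangle .
\]
Here too only visible pairs contribute, since an edge that closes a cycle with $S$ also closes one with $S+f$. The cross terms cancel in the sum. The same calculation applies to $\lambda$, with edges removed instead of added, because a bridge of $S$ remains a bridge of $S-f$. Lemma~\ref{lem:anti} now gives \eqref{eq:sos}.

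If $x$ has exterior degree $k$, then $\sum_e\|\iota_ex\|^2=k\|x\|^2$. The Laplacian preserves exterior degree, so $\Delta\ge1$ in all positive degrees. Suppose that $\phi$ has degree zero and is an eigenvector with a nonzero eigenvalue. Then one of $d\phi$ and $d^\dagger\phi$ is a nonzero eigenvector of degree one with the same eigenvalue. So the gap is at least $1$. Setting \eqref{eq:sos} equal to zero gives \eqref{eq:harm}.
\end{proof}

The bound is attained when $G$ is a single edge. It applies in particular to the twisted unknots of \cite{SRZLL}, whose gaps in the standard inner product tend to zero.

\section{A quantum algorithm for the ground states of alternating links}

The equations \eqref{eq:harm} relate only sets with the same values of $\dim W_S$ and $\dim Z_S$. Thus $\cH(G)=\bigoplus_{k,l}\cH^{k,l}$, where $\cH^{k,l}$ is supported on the sets with $\dim W_S=k$ and $\dim Z_S=l$. Its homological degree is $|V|-1-k+l$. We regard its elements as states on $n$ qubits and construct them by deletion and contraction.

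\subsection{Deletion and contraction}

Process the edges in a fixed order. If the next edge is a loop or a bridge of the current minor, leave it in place. Otherwise branch, deleting it in one branch and contracting it in the other. A node of this recursion determines a subcube $Q\subseteq2^E$, consisting of the sets that contain the contracted edges and omit the deleted ones. The other edges form a set $E_Q$. The subcubes at each level partition $2^E$.

Let $\cC(Q)=\bigoplus_{S\in Q}\Lambda K_S$, with all operators summed over $E_Q$ only. Write $\cH(Q)$ for the kernel of its Laplacian and $\Pi_Q$ for the projection onto this kernel.

\begin{lemma}\label{lem:subcube}
The Laplacian of $\cC(Q)$ has gap at least $n^{-2}$, and $\cH(Q)$ lies in exterior degree zero. If $Q$ branches into $Q^0$ and $Q^1$, then $\Pi_Q$ maps $\cH(Q^0)\oplus\cH(Q^1)$ bijectively onto $\cH(Q)$, with all singular values at least $1/(2n)$.
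\end{lemma}

\begin{proof}
Each cancellation in Lemma~\ref{lem:anti} and in \eqref{eq:sos} takes place within one square of the cube. So both hold on $Q$, with edges restricted to $E_Q$.

No bridge was deleted, so the ends of each deleted edge are joined by a path of undeleted edges. The value of $w\in W_S$ on a deleted edge is therefore a signed sum of its values on distinct edges of $E_Q$. No loop was contracted, so each contracted edge lies in a cut containing no other contracted edge. The value of $z\in Z_S$ on a contracted edge is therefore also such a sum. Since $w$ and $z$ have disjoint supports, the Cauchy--Schwarz inequality gives
\[
 \sum_{e\in E_Q}v_e^2\ge n^{-2}\|v\|^2\qquad(v\in K_S).
\]
Diagonalizing this form shows that $\sum_{e\in E_Q}\|\iota_ex\|^2\ge kn^{-2}\|x\|^2$ for $x\in\Lambda^kK_S$. The first assertion follows as in Theorem~\ref{thm:gap}.

Let $Q^1$ be the branch that contracts the edge. Then $\cC(Q^1)$ is a subcomplex of $\cC(Q)$ with quotient $\cC(Q^0)$. The component $u:\cC(Q^0)\to\cC(Q^1)$ of $d$ has norm at most $1$. Take a unit vector $\phi\in\cH(Q^0)$. The cocycle $u\phi$ lies in degree $a-b=-1$, where $\cC(Q^1)$ has no homology. So $u\phi=d\psi$ for some $\psi\in\cC(Q^1)$ with $\|\psi\|\le n$. In $\cC(Q)$ we now have $d^\dagger\phi=0$ and $d(\phi-\psi)=0$. The inner product of an element of $\ker d^\dagger$ with an element of $\ker d$ depends only on their harmonic parts. Hence
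\[
 1=\langle\phi,\phi-\psi\rangle=\langle\Pi_Q\phi,\phi-\psi\rangle\le2n\,\|\Pi_Q\phi\| .
\]
Exchanging $d$ and $d^\dagger$ gives the same bound for a unit vector $\phi'\in\cH(Q^1)$. Moreover $d\phi'=0$, so $\langle\Pi_Q\phi,\Pi_Q\phi'\rangle=\langle\phi,\phi'\rangle=0$. This proves the bound on singular values. The long exact sequence gives $\dim\cH(Q)\le\dim\cH(Q^0)+\dim\cH(Q^1)$, so the map is onto.
\end{proof}

At a leaf of the recursion, the minor has only bridges and loops. The contracted edges and the bridges form a spanning tree $T$ of $G$, and every spanning tree arises from exactly one leaf. Let $k(T)$ and $l(T)$ be the numbers of bridges and loops at that leaf. The Tutte polynomial of $G$ is $\sum_Tx^{k(T)}y^{l(T)}$.

\subsection{The algorithm}

\begin{theorem}\label{thm:circuit}
There is an isometry from the space with orthonormal basis the spanning trees of $G$ onto $\cH(G)$ that sends each $|T\rangle$ into $\cH^{k(T),l(T)}$. Given $G$ and $\varepsilon$, a quantum circuit implementing it to error $\varepsilon$ can be constructed in time $\poly(n,\log(1/\varepsilon))$. In particular, $\dim\cH^{k,l}$ is the coefficient of $x^ky^l$ in the Tutte polynomial.
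\end{theorem}

\begin{proof}
Let $\cH_t$ be the sum of the spaces $\cH(Q)$ after $t$ edges have been processed, and let $\Pi_t$ project onto it. Then $\cH_0=\cH(G)$.

At a leaf $Q$, the equations \eqref{eq:harm}, summed over $E_Q$, say that $\phi(S)=0$ whenever $S$ contains a bridge or omits a loop of the minor. So $\cH(Q)$ is spanned by one basis state $|S_T\rangle$, where $S_T$ consists of the contracted edges and the loops. This set has $\dim W_{S_T}=k(T)$ and $\dim Z_{S_T}=l(T)$. Each of $T$ and $S_T$ is computed from the other by following the recursion. A reversible classical circuit therefore maps the span of the trees onto $\cH_n$.

In exterior degree zero, the direct sum of the Laplacians at level $t$ is a matrix on $n$ qubits. The subcube containing a given $S$ is found by following the recursion. By \eqref{eq:sos}, each row has $O(n^2)$ nonzero entries. These are sums of at most $n$ numbers of the form $\langle p_Se,p_Sf\rangle$, and they can be computed in polynomial time. The gap is at least $n^{-2}$. Hence eigenvalue filtering \cite{GSLW} gives a block encoding of $\Pi_t$ at cost $\poly(n,\log(1/\varepsilon))$.

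By Lemma~\ref{lem:subcube}, the nonzero singular values of $\Pi_{t-1}\Pi_t$ are at least $1/(2n)$, and its polar part is an isometry from $\cH_t$ onto $\cH_{t-1}$. Singular vector transformation \cite{GSLW} implements the polar part of a block-encoded matrix whose nonzero singular values are at least $\delta$, to error $\varepsilon$, with $O(\delta^{-1}\log(1/\varepsilon))$ uses of the encoding. Apply it for $t=n,\dots,1$, with error $\varepsilon/n$ at each step. Every $\Pi_t$ preserves $(k,l)$, so the resulting isometry does too.
\end{proof}

\begin{corollary}\label{cor:prepare}
For a connected alternating diagram with $n$ crossings, the following ground states of $\Delta$ can be prepared to error $\varepsilon$.
\begin{enumerate}
\item The maximally mixed state on the whole kernel, in time $\poly(n,\log(1/\varepsilon))$.
\item A ground state in any given bidegree with nonzero homology, in the same time.
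\item The maximally mixed ground state in a bidegree with Betti number $B>0$, in time $\poly(n,B,\log(1/\varepsilon))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first, apply Theorem~\ref{thm:circuit} to a uniformly random spanning tree \cite{Wi}. For the others, it suffices to list the trees with a given value of $k(T)-l(T)$ with polynomial delay.

The Tutte polynomial at $(x,1/x)$ has nonnegative coefficients and is multiplicative over blocks. It is explicit for a block that is a cycle or a bundle of parallel edges, including a single loop or edge. For every other planar block with $v$ vertices and $m$ edges, the exponents that occur are exactly the integers from $v-1-m$ to $v-1$ \cite[Theorem 1]{Th}. We can thus compute the set of exponents for any minor in polynomial time. A depth-first search of the recursion can then enter only those nodes that have a leaf of the required degree.
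\end{proof}

The third item supplies the input to the SWAP test of \cite{SRZLL}, whose running time is already polynomial in $B$. The listing in the proof also computes $B$ classically in time $\poly(n,B)$. So that test gives no superpolynomial speedup on alternating links.

\section{Conclusion}

The two hypotheses behind the quantum algorithm for Khovanov homology depend on the diagram and the inner product, and a simple knot type does not guarantee them. With the standard inner product, the ground state of the unknot is $\PSPACE$-hard to prepare. With the cut and cycle inner product, every connected alternating diagram has a constant gap and an efficiently preparable ground space, although the graded dimension of that space is $\#\mathsf P$-hard to compute.

Our unknot diagrams are easy to untangle, so the hardness theorem gives no lower bound for unknot recognition. It shows that an algorithm based on cooling must first change the diagram or the Hamiltonian, unless $\BQP=\PSPACE$.

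Several questions remain. Does the standard Khovanov Laplacian have an inverse-polynomial gap on all alternating diagrams? Is the ground state of an unknot diagram still hard to prepare when such a gap is promised? Finally, the spaces $K_S$ and their inner products are defined for the Tait graph of any connected diagram. It would be useful to know how much of \eqref{eq:sos} survives when a few crossings are not alternating, since that is where Khovanov homology begins to carry more information than the Jones polynomial and the signature.

\end{document}
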